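\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\begin{flushleft}
11M06
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bfseries On lower bounds for irrational and shifted moments\\
of the Riemann zeta-function on short segments}
\end{center}

\vspace{0.5cm}

{\small
\textbf{Abstract.} We prove unconditionally that the mean value of
$|\zeta(0.5+it)|^{2k}$ over the segment $|t-T|\leqslant H$ is
$\gg(\ln H)^{k^{2}}$ for every real $k>0$ and every
$H\geqslant\theta\ln\ln T$, where $\theta>1/(2\pi)$. This estimate of
Ramachandra was known for rational $k$. We also obtain its analogue for
products of shifted values of $\zeta(s)$ with arbitrary positive
exponents. In particular, Curran's lower bound for shifted moments holds
without the Riemann hypothesis.

\vspace{0.2cm}

Bibliography: 20 titles.}

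\vspace{0.5cm}

\textbf{Introduction}

\vspace{0.5cm}

In a series of papers begun in 1978, K.~Ramachandra \cite{Ram78} studied
the mean value
\[
I_{k}(T;H)\,=\,\frac{1}{2H}\int_{T-H}^{T+H}\bigl|\zeta(0.5+it)\bigr|^{2k}\,dt
\]
and sought lower bounds that do not depend on the position of the
segment, namely
\begin{equation}\label{e1}
I_{k}(T;H)\,\gg_{k}\,(\ln H)^{k^{2}}.
\end{equation}
He proved (\ref{e1}) when $2k$ is a positive integer and, under the
Riemann hypothesis, for all $k>0$. D.R.~Heath-Brown \cite{HB} treated
rational $k$ on long segments, and Ramachandra \cite{Ram83} extended this
to short ones. As a result, (\ref{e1}) is known for rational $k>0$ in the
range $C\ln\ln T\leqslant H\leqslant T$ (see the monograph
\cite{Ram95}). The constant depends on the denominator of $k$. For
irrational $k$ these methods lose an unbounded factor, such as
$(\ln\ln H)^{k^{2}}$.

For $H\asymp T$, the loss was removed by M.~Radziwi\l\l\ and
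K.~Soundararajan \cite{RS} when $k>1$, and by W.~Heap and
K.~Soundararajan \cite{HS} when $0<k<1$ (for another proof, see
\cite{AC}). The argument of \cite{HS} uses the mean square of $\zeta(s)$
times a Dirichlet polynomial, which cannot be evaluated on very short
segments. Recently S.~Gun, G.~Kumar and D.~Thakur \cite{GKT} obtained
lower bounds for the moments of a wide class of $L$-functions on long
segments without using twisted moments; see also M.V.~Hagen \cite{Hagen}.
As far as we know, the problem of proving (\ref{e1}) for irrational $k$
in Ramachandra's range has remained open.

In this paper, we solve this problem. We prove (\ref{e1}) for all real
$k>0$ and $H\geqslant\theta\ln\ln T$, where $\theta>1/(2\pi)$ is fixed.
For $0<k\leqslant 1$ the constant does not depend on $k$ (see Theorem 2).

The same method applies to the shifted moments
\[
M_{\alpha,k}(T)\,=\,\int_{T}^{2T}\prod_{j=1}^{m}
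\bigl|\zeta\bigl(0.5+i(t+\alpha_{j})\bigr)\bigr|^{2k_{j}}\,dt,
\]
whose general study was begun by V.~Chandee \cite{Ch}. Assuming the
Riemann hypothesis, M.J.~Curran \cite{Cu1}, \cite{Cu2} proved that
\begin{equation}\label{e2}
M_{\alpha,k}(T)\,\asymp\,T(\ln T)^{k_{1}^{2}+\ldots+k_{m}^{2}}
\prod_{j<l}\biggl|\zeta\biggl(1+\frac{1}{\ln T}+i(\alpha_{j}-\alpha_{l})\biggr)\biggr|^{2k_{j}k_{l}}
\end{equation}
for $k_{j}>0$ and $|\alpha_{j}|\leqslant T/2$. In his lower bound, the
hypothesis is needed to estimate twisted $2m$-th moments from above.
B.~Durkan, N.~Karak and K.~Mahatab \cite{DKM} extended the lower bound to
Dedekind zeta-functions under the generalized Riemann hypothesis.

We prove the lower bound in (\ref{e2}) unconditionally, for all shifts
$|\alpha_{j}|\leqslant\exp(e^{T})$, together with its analogue for short
segments (see Theorem 3 and its Corollary). Theorems 2 and 3 are special
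cases of Theorem 1, which concerns general Euler products and covers
Dedekind zeta-functions as well.

Like the proofs of Ramachandra and Heath-Brown, ours rests on convexity
between the critical line and the region of absolute convergence. The
difficulty is that a product $\prod f_{j}^{k_{j}}$ with irrational
exponents branches at the zeros of the $f_{j}$. However, the modulus of
its derivative is single-valued, and its logarithm is subharmonic when
all the exponents are at least $1$. We apply convexity to this modulus,
near one suitably chosen point of the segment (see \S 2).

We use the following notation: $s=\sigma+it$, $z=x+iy$; $p$ is a prime;
$\Lambda_{1}(n)=1/r$ if $n=p^{r}$, $r\geqslant 1$, and $\Lambda_{1}(n)=0$
otherwise; $\tau_{K}(n)$ is the $n$-th Dirichlet coefficient of
$\zeta^{K}(s)$; $\ln^{+}u=\max(\ln u,0)$; $\nabla$ is the gradient in the
variables $x,y$. If $v=\sum k_{j}\ln|f_{j}|$ with analytic $f_{j}$ and
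real $k_{j}$, then $|\nabla v|=\bigl|\sum k_{j}f_{j}'/f_{j}\bigr|$ away
from the zeros of the $f_{j}$.

\vspace{0.5cm}

\textbf{\S 1. Auxiliary statements}

\vspace{0.5cm}

The first lemma is a form of the Schwarz--Pick inequality for
multi-valued functions (compare Z.~Nehari \cite{Ne}).

\vspace{0.2cm}

\textsc{Lemma 1.} \emph{Let $g=\prod_{j}|f_{j}|^{e_{j}}$ be a finite
product, where $e_{j}\geqslant 1$ and the functions $f_{j}$ are analytic
in the disc $|z-z_{0}|\leqslant r$. If $g(z_{0})\ne 0$, then}
\[
|\nabla g(z_{0})|\,\leqslant\,\frac{1}{r}\max_{|z-z_{0}|\leqslant r}g(z).
\]

\textsc{Proof.} By continuity, it is enough to consider radii for which
$g$ has no zeros on the boundary circle. After normalization, $z_{0}=0$,
$r=1$ and $g\leqslant 1$. Let $z_{\nu}$ be the zeros of $g$ in the disc.
Then
\[
\ln g(z)\,=\,-h(z)\,+\,\sum_{\nu}\mu_{\nu}
\ln\biggl|\frac{z-z_{\nu}}{1-\overline{z}_{\nu}z}\biggr|,
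\]
where $\mu_{\nu}\geqslant 1$ and $h$ is harmonic. On the circle we have
$h=-\ln g\geqslant 0$. Hence $h\geqslant 0$ in the disc, and
$|\nabla h(0)|\leqslant 2h(0)$.

Put $\xi_{\nu}=-\ln|z_{\nu}|$. The gradient of the $\nu$-th logarithm at
the origin has modulus $|z_{\nu}|^{-1}-|z_{\nu}|=2\sinh\xi_{\nu}$. The
function $\sinh\xi$ is convex for $\xi\geqslant 0$, vanishes at zero and
is not less than $\xi$. Therefore
\[
\frac{|\nabla g(0)|}{g(0)}\,\leqslant\,2h(0)+2\sum_{\nu}\mu_{\nu}\sinh\xi_{\nu}
\,\leqslant\,2\sinh\Bigl(h(0)+\sum_{\nu}\mu_{\nu}\xi_{\nu}\Bigr)
\,=\,\frac{1}{g(0)}-g(0).
\]
Thus $|\nabla g(0)|\leqslant 1$, as required.

\vspace{0.5cm}

\textsc{Lemma 2.} \emph{The following relations hold uniformly for
$L\geqslant 1$ and real $\xi$:}
\begin{gather}
\sum_{p>e^{L}}p^{-1-1/L}\,\ll\,1,\label{e3}\\
\sum_{p}\bigl|p^{-i\xi/L}-1\bigr|\,p^{-1-1/L}\,\leqslant\,2\ln(2+|\xi|)+O(1),\label{e4}\\
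\sum_{p\leqslant e^{L}}\frac{\cos(\xi\ln p)}{p}\,=\,
\ln\bigl|\zeta(1+1/L+i\xi)\bigr|+O(1).\label{e5}
\end{gather}

\textsc{Proof.} These estimates are standard. The first follows from
Chebyshev's bound by partial summation.

To prove (\ref{e4}), put $Y=\exp\bigl(L/(2+|\xi|)\bigr)$. The primes
$p\leqslant Y$ contribute at most
$|\xi|L^{-1}\sum_{p\leqslant Y}p^{-1}\ln p\ll 1$. By (\ref{e3}) and
Mertens' formula, the remaining primes contribute at most
\[
2\sum_{Y<p\leqslant e^{L}}\frac{1}{p}+O(1)\,\leqslant\,2\ln(2+|\xi|)+O(1).
\]
This remains true for $Y<2$, since in that case $L<2+|\xi|$.

Finally, (\ref{e5}) follows from the Euler product, from (\ref{e3}) and
from the bound $\sum_{p\leqslant e^{L}}p^{-1}(1-p^{-1/L})\ll 1$.

\vspace{0.5cm}

We now introduce two Dirichlet polynomials. Their role is similar to that
of the polynomials in \cite{RS}, \cite{HS} which imitate powers of
$\zeta(s)$. Let $K_{0}\geqslant 1$, $0<K\leqslant K_{0}$, and let $a(n)$
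be complex numbers with $|a(n)|\leqslant K$. For $x>0.5$, define $E(z)$
and the multiplicative functions $c_{\pm}(n)$ by
\[
E(z)\,=\,\exp\biggl(\,\sum_{n=2}^{+\infty}\frac{a(n)\Lambda_{1}(n)}{n^{0.5+z}}\biggr),
\qquad E^{\pm 1}(z)\,=\,\sum_{n=1}^{+\infty}\frac{c_{\pm}(n)}{n^{0.5+z}}.
\]
Then $c_{\pm}(p)=\pm a(p)$ and $|c_{\pm}(n)|\leqslant\tau_{K_{0}}(n)$.

Fix an infinitely differentiable function $W$ supported in $[-1,1]$, such
that $0\leqslant W\leqslant 1$ and $W=1$ on $[0,0.5]$. Given $H$, put
\begin{gather*}
L\,=\,\frac{1}{4}\ln H,\qquad
\mathfrak{M}\,=\,\exp\biggl(\,\sum_{p\leqslant H}\frac{|a(p)|^{2}}{p}\biggr),\\
R(z)\,=\,\sum_{n}\frac{c_{+}(n)}{n^{0.5+z}}\,W\biggl(\frac{\ln n}{L}\biggr),\qquad
M(z)\,=\,\sum_{n}\frac{c_{-}(n)}{n^{0.5+z}}\,W\biggl(\frac{\ln n}{L}\biggr).
\end{gather*}
In Lemmas 3 and 4, $H$ is sufficiently large in terms of $K_{0}$, $I$ is
any segment of length $|I|\geqslant H^{3/4}$, and the implied constants
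depend only on $K_{0}$. We use the mean value theorem of Montgomery and
Vaughan \cite{MV}:
\begin{equation}\label{e6}
\int_{I}\biggl|\sum_{n\leqslant N}\rho(n)n^{-it}\biggr|^{2}dt\,=\,
\bigl(|I|+O(N)\bigr)\sum_{n\leqslant N}|\rho(n)|^{2}.
\end{equation}

\vspace{0.2cm}

\textsc{Lemma 3.} \emph{We have}
$\displaystyle\int_{I}|R(it)|^{2}\,dt\gg|I|\,\mathfrak{M}$.

\vspace{0.2cm}

\textsc{Proof.} Put $X=\exp\bigl(L/(8K_{0}^{2})\bigr)$, and let $\sum'$
denote summation over squarefree numbers with no prime factor exceeding
$X$. Since $\sum_{X<p\leqslant H}p^{-1}\ll 1$, we have
\[
S\,=\,{\sum_{n}}'\,\frac{|c_{+}(n)|^{2}}{n}\,=\,
\prod_{p\leqslant X}\biggl(1+\frac{|a(p)|^{2}}{p}\biggr)\,\gg\,\mathfrak{M}.
\]
Further,
\[
{\sum_{n}}'\,\frac{|c_{+}(n)|^{2}}{n}\ln n\,\leqslant\,
S\sum_{p\leqslant X}\frac{K_{0}^{2}\ln p}{p}\,\leqslant\,\frac{SL}{4}.
\]
Hence the terms with $\ln n\leqslant L/2$ contribute at least $S/2$ to
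$S$. For these terms $W(\ln n/L)=1$, and it remains to apply (\ref{e6})
with $N=H^{1/4}$.

\vspace{0.5cm}

\textsc{Lemma 4.} \emph{For every real $y$,}
\[
\int_{I}|R(it)|^{4}\,\bigl|M\bigl(i(t+y)\bigr)\bigr|^{2}\,dt\,\ll\,
|I|\,\mathfrak{M}\,(2+L|y|)^{8K^{2}}.
\]

\textsc{Proof.} We remove the cutoff by Fourier inversion, as is usual
for smooth sieve weights (see \cite[Appendix D]{GT}). There is a function
$\varphi(\xi)$, decreasing faster than any power of $|\xi|$, such that
$W(u)e^{u}=\int_{\mathbb{R}}\varphi(\xi)e^{-i\xi u}\,d\xi$. Consequently,
\begin{gather*}
R^{2}(it)M\bigl(i(t+y)\bigr)\,=\,\sum_{n\leqslant H^{3/4}}\rho(n)n^{-it},\\
\rho(n)\,=\,\int_{\mathbb{R}^{3}}\varphi(\xi_{1})\varphi(\xi_{2})\varphi(\xi_{3})\,
\frac{g_{\xi}(n)}{n^{0.5+1/L}}\,d\xi,
\end{gather*}
where
\[
g_{\xi}(n)\,=\sum_{n_{1}n_{2}n_{3}=n}c_{+}(n_{1})c_{+}(n_{2})c_{-}(n_{3})\,
n_{1}^{-i\xi_{1}'/L}n_{2}^{-i\xi_{2}'/L}n_{3}^{-i\xi_{3}'/L}
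\]
and $\xi_{1}'=\xi_{1}$, $\xi_{2}'=\xi_{2}$, $\xi_{3}'=\xi_{3}+Ly$.

The function $g_{\xi}$ is multiplicative,
$|g_{\xi}(n)|\leqslant\tau_{3K_{0}}(n)$, and $g_{\xi}(p)=a(p)w$ with
$w=p^{-i\xi_{1}'/L}+p^{-i\xi_{2}'/L}-p^{-i\xi_{3}'/L}$. Since
$|w|\leqslant 3$, we have $|w|^{2}\leqslant 1+4|w-1|$, whence
\[
|g_{\xi}(p)|^{2}\,\leqslant\,|a(p)|^{2}+4K^{2}\sum_{r=1}^{3}\bigl|p^{-i\xi_{r}'/L}-1\bigr|.
\]
By (\ref{e3}) and (\ref{e4}),
\[
\sum_{n=1}^{+\infty}\frac{|g_{\xi}(n)|^{2}}{n^{1+2/L}}\,\ll\,
\exp\biggl(\sum_{p}\frac{|g_{\xi}(p)|^{2}}{p^{1+1/L}}\biggr)\,\ll\,
\mathfrak{M}\prod_{r=1}^{3}(2+|\xi_{r}'|)^{8K^{2}}.
\]
Note that $2+|\xi_{3}'|\leqslant(2+|\xi_{3}|)(2+L|y|)$. Minkowski's
integral inequality now gives
\[
\biggl(\sum_{n}|\rho(n)|^{2}\biggr)^{1/2}\,\ll\,\mathfrak{M}^{1/2}(2+L|y|)^{4K^{2}},
\]
and the assertion follows from (\ref{e6}).

\vspace{0.5cm}

\textbf{\S 2. The main lemma}

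\vspace{0.5cm}

Suppose that an analytic function $f$ is exponentially close to $1$ on
the right side of a rectangle and is not too large inside it. The
two-constants theorem, applied to $f-1$, shows that $f$ stays close to
$1$ almost up to the left side. For a product of irrational powers, the
function $f-1$ is not available. The next lemma replaces this argument.

\vspace{0.2cm}

\textsc{Lemma 5.} \emph{Let $0<\beta<b\leqslant 1$,
$0<\kappa\leqslant 1$, $0<\varepsilon\leqslant 1$ and $A\geqslant 1$.
There exist constants $D_{0}=D_{0}(A,\varepsilon)\geqslant 2$ and
$L_{0}=L_{0}(\beta,b,\kappa,\varepsilon,A)$ with the following property.}

\emph{Let $L\geqslant L_{0}$, and let $v=\sum_{j}k_{j}\ln|f_{j}|$ be a
finite sum, where $k_{j}\geqslant\kappa$ and the functions
$f_{j}\not\equiv 0$ are analytic in the rectangle $0<x<b$, $|y|<2$.
Suppose that}

(a) \emph{$v\leqslant h$ in this rectangle, where $h$ is a positive
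harmonic function such that $h(x)\leqslant A\sqrt{Lx}$ for real $x$ with
$1/L\leqslant x<b$;}

(b) \emph{$|v|\leqslant 1$ and $|\nabla v|\leqslant e^{-2\varepsilon L}$
on the segment $x=\beta$, $|y|\leqslant 1$.}

\noindent\emph{Then $v(D/L)\geqslant-2$, where $D=D_{0}\kappa^{-2}$.}

\vspace{0.2cm}

\textsc{Proof.} Put
\[
g\,=\,e^{v/\kappa}\,=\,\prod_{j}|f_{j}|^{k_{j}/\kappa},\qquad
G\,=\,|\nabla g|\,=\,\frac{g}{\kappa}\,\biggl|\sum_{j}k_{j}\frac{f_{j}'}{f_{j}}\biggr|.
\]
If $G$ vanishes identically, then $v$ is constant and the assertion
follows from (b). So we assume that $G\not\equiv 0$.

The function $\ln G$ is subharmonic away from the zeros of $g$. Let
$z_{0}$ be such a zero. In its neighbourhood, $v-\mu\ln|z-z_{0}|$ is
harmonic for some $\mu\geqslant\kappa$, and $\sum k_{j}f_{j}'/f_{j}$ has
a simple pole with residue $\mu$. Hence
\[
\ln G(z)-\Bigl(\frac{\mu}{\kappa}-1\Bigr)\ln|z-z_{0}|
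\]
is harmonic near $z_{0}$. Since $\mu/\kappa\geqslant 1$, the function $G$
extends continuously to $z_{0}$, and $\ln G$ is subharmonic in the whole
rectangle.

Let $\Pi$ be the closed rectangle $2/L\leqslant x\leqslant\beta$,
$|y|\leqslant 1$. If $z\in\Pi$ and $L$ is large, then $h$ is positive and
harmonic in the open disc of radius $2/L$ centred at $z$. By Harnack's
inequality, $v\leqslant 3h(z)$ in the concentric disc of radius $1/L$.
Lemma 1 gives $G(z)\leqslant Le^{3h(z)/\kappa}$, and by continuity this
holds at the zeros of $g$ too. Thus the subharmonic function
\[
U\,=\,\ln\frac{G}{L}-\frac{3h}{\kappa}
\]
is non-positive in $\Pi$. If $L\geqslant\kappa^{-1}e^{1/\kappa}$, then
(b) implies that $U\leqslant-2\varepsilon L$ on the right side of $\Pi$.

The harmonic function
\[
\omega(z)\,=\,\frac{\sinh\bigl(\pi(x-2/L)/2\bigr)}{\sinh(\pi/2)}\,\cos\frac{\pi y}{2}
\]
does not exceed $1$ on the right side of $\Pi$ and vanishes on the other
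three sides. By the maximum principle, $U\leqslant-2\varepsilon L\omega$
in $\Pi$. Since $\omega(x)\geqslant(x-2/L)/2$, condition (a) yields
\[
G(x)\,\leqslant\,L\exp\biggl(\frac{3A}{\kappa}\sqrt{Lx}-\varepsilon(Lx-2)\biggr),
\qquad\frac{2}{L}\leqslant x\leqslant\beta.
\]

Take $D_{0}\geqslant(6A/\varepsilon)^{2}$ and $L>D/\beta$. Then
$3A\sqrt{\xi}/\kappa\leqslant\varepsilon\xi/2$ for $\xi\geqslant D$. On
the segment $[D/L,\beta]$, the function $g$ is continuous, and it is
smooth outside a finite set. Therefore
\[
\bigl|g(\beta)-g(D/L)\bigr|\,\leqslant\,\int_{D/L}^{\beta}G(x)\,dx\,\leqslant\,
\int_{D}^{+\infty}e^{2-\varepsilon\xi/2}\,d\xi\,=\,
\frac{2e^{2}}{\varepsilon}\exp\biggl(-\frac{\varepsilon D_{0}}{2\kappa^{2}}\biggr).
\]
If $D_{0}$ is large enough in terms of $\varepsilon$, the last expression
is at most $0.5e^{-1/\kappa}$ for all $0<\kappa\leqslant 1$. By (b),
$g(\beta)\geqslant e^{-1/\kappa}$. Hence
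$g(D/L)\geqslant 0.5e^{-1/\kappa}$, that is,
$v(D/L)\geqslant-1-\kappa\ln 2>-2$. This completes the proof.

\vspace{0.5cm}

\textbf{\S 3. Mean values of Euler products on short segments}

\vspace{0.5cm}

Let $d\geqslant 1$ be an integer and let $Q\geqslant 3$. We denote by
$\mathcal{E}(d,Q)$ the class of functions $F(s)$ with the following two
properties:

1) for $\sigma>1$,
\[
F(s)\,=\,\exp\biggl(\,\sum_{n=2}^{+\infty}\frac{\lambda_{F}(n)\Lambda_{1}(n)}{n^{s}}\biggr),
\qquad|\lambda_{F}(n)|\leqslant d;
\]

2) the function $F^{*}(s)=F(s)(1-1/s)^{d}$ continues analytically to a
neighbourhood of the strip $0.5\leqslant\sigma\leqslant 1.5$, and
$|F^{*}(s)|\leqslant Q(|t|+1)^{d}$ in this strip.

\noindent We assume no functional equation and nothing about the zeros in
the critical strip. Note that $|F^{*}(s)|=|F(s)|$ for $\sigma=0.5$.

\vspace{0.2cm}

\textsc{Theorem 1.} \emph{Let $\theta>1/(2\pi)$, $K_{0}\geqslant 1$ and
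$m\geqslant 1$. Let $F_{1},\ldots,F_{m}\in\mathcal{E}(d,Q)$, let
$T_{1},\ldots,T_{m}$ be real numbers with $|T_{j}|\leqslant Q$, and let
$k_{1},\ldots,k_{m}$ be positive numbers such that
$K=d(k_{1}+\ldots+k_{m})\leqslant K_{0}$. Put}
\[
\kappa\,=\,\min(1,k_{1},\ldots,k_{m}),\qquad
a(n)\,=\,\sum_{j=1}^{m}k_{j}\lambda_{F_{j}}(n)n^{-iT_{j}}.
\]
\emph{Then, for $H\geqslant\max(H_{0},\theta\ln\ln Q)$,}
\[
\int_{-H}^{H}\prod_{j=1}^{m}\bigl|F_{j}\bigl(0.5+i(T_{j}+t)\bigr)\bigr|^{2k_{j}}\,dt
\,\geqslant\,c\,\kappa^{64K^{2}}H\exp\biggl(\,\sum_{p\leqslant H}\frac{|a(p)|^{2}}{p}\biggr),
\]
\emph{where $c=c(\theta,K_{0},m)>0$ and
$H_{0}=H_{0}(\theta,K_{0},m,\kappa)$.}

\vspace{0.2cm}

\textsc{Proof.} Since $1/\theta<2\pi$, we can choose positive numbers
$\gamma,\eta,\delta$, depending only on $\theta$, such that
\[
\pi<\gamma<2\pi,\qquad 0.5+5\eta<\frac{\pi}{\gamma},\qquad
\delta<0.5,\qquad\gamma(1-\delta)>\frac{1}{\theta}.
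\]
Put $\beta=0.5+4\eta$, $b=0.5+5\eta$ and $\varepsilon=\eta/4$. Then
$b<1$. We suppose throughout that $H$ is large in terms of
$\theta,K_{0},m,\kappa$.

Divide $[-\delta H,\delta H]$ into $m+1$ equal parts. The interior of one
of them contains none of the points $-T_{j}$. Let $I$ be the middle half
of this part. Then
\begin{equation}\label{e7}
|I|\,=\,\frac{\delta H}{m+1},\qquad|t+T_{j}|\,\geqslant\,\frac{|I|}{2}
\quad(t\in I,\ 1\leqslant j\leqslant m).
\end{equation}

Since $|a(n)|\leqslant K$, we may use the notation $E,L,\mathfrak{M},R,M$
of \S 1. Put
\[
\Phi(t)\,=\,\prod_{j=1}^{m}\bigl|F_{j}\bigl(0.5+i(T_{j}+t)\bigr)\bigr|^{k_{j}},\qquad
J\,=\,\int_{-H}^{H}\Phi^{2}(t)\,dt,\qquad Z\,=\,\int_{I}|R(it)|^{2}\,dt,
\]
and consider the function
\[
v(z)\,=\,\ln|M(z)|\,+\,\sum_{j=1}^{m}k_{j}\ln\bigl|F_{j}^{*}(0.5+z+iT_{j})\bigr|.
\]
It is subharmonic in a neighbourhood of the strip
$0\leqslant x\leqslant b$, and $e^{v(it)}=\Phi(t)|M(it)|$.

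\vspace{0.2cm}

\emph{The right edge of the strip.} Let
$0.5+3\eta\leqslant x\leqslant b$. Then $E(z)\ll 1$ and
\[
\bigl|M(z)-E^{-1}(z)\bigr|\,\leqslant\,\sum_{n>e^{L/2}}\frac{\tau_{K_{0}}(n)}{n^{1+3\eta}}
\,\leqslant\,e^{-\eta L}\zeta^{K_{0}}(1+\eta).
\]
Hence $E(z)M(z)=1+O(e^{-\eta L})$. By the definition of $a(n)$,
\[
v(z)\,=\,\ln|E(z)M(z)|\,+\,d\sum_{j=1}^{m}k_{j}\ln\biggl|1-\frac{1}{0.5+z+iT_{j}}\biggr|.
\]
Every term of the last sum is negative, so that
\begin{equation}\label{e8}
v(b+iy)\,\leqslant\,1\quad\text{for all real }y.
\end{equation}
If $y$ is within distance $2$ of $I$, then the last sum is $O(H^{-1})$ by
(\ref{e7}). In this region $v$ is therefore harmonic and
$v=O(e^{-\eta L})$. The gradient estimate for harmonic functions, applied
in discs of radius $\eta$, gives
\begin{equation}\label{e9}
|v(\beta+iy)|\leqslant 1,\qquad|\nabla v(\beta+iy)|\leqslant e^{-2\varepsilon L}
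\end{equation}
for every $y$ within distance $1$ of $I$.

\vspace{0.2cm}

\emph{The choice of a point.} Let $\ell>0$ be a number independent of
$H$, to be specified below. We shall obtain a contradiction from the
assumption
\begin{equation}\label{e10}
J\,\leqslant\,e^{-2\ell}Z.
\end{equation}
Put $\psi(t)=\ln^{+}\bigl(e^{\ell}\Phi(t)|M(it)|\bigr)$ for
$|t|\leqslant H$, and $\psi(t)=0$ for $|t|>H$. The function $\psi$ is
continuous on $[-H,H]$.

Given a real $y$, write $Y=(2+L|y|)^{4K^{2}}$. We use the inequalities
$\ln^{+}(uw)\leqslant\ln^{+}u+\ln^{+}w$ and $\ln^{+}u\leqslant u^{2}$.
For $|t+y|\leqslant H$ and $R(it)\ne 0$, they give
\[
\psi(t+y)\,\leqslant\,\frac{e^{2\ell}\Phi^{2}(t+y)}{|R(it)|^{2}}\,+\,
\frac{\bigl|R(it)M\bigl(i(t+y)\bigr)\bigr|^{2}}{Y^{2}}\,+\,\ln Y.
\]
Let $\nu$ be the probability measure $Z^{-1}|R(it)|^{2}\,dt$ on $I$.
Integrating with respect to $\nu$ and using (\ref{e10}) and Lemmas 3
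and 4, we find that
\begin{equation}\label{e11}
\int_{I}\psi(t+y)\,d\nu(t)\,\leqslant\,C_{1}+4K^{2}\ln(2+L|y|)
\end{equation}
for all real $y$. Here and below, $C_{1},C_{2},C_{3}$ are positive
constants depending only on $K_{0}$. In particular, they do not depend on
$\ell$.

Define
\[
\Psi(t)\,=\,\int_{-\infty}^{+\infty}\frac{L\,\psi(t+y)\,dy}{(1+L|y|)^{3/2}},\qquad
P(z)\,=\,\frac{1}{\pi}\int_{-\infty}^{+\infty}\frac{x\,\psi(u)\,du}{x^{2}+(y-u)^{2}}\quad(x>0).
\]
By (\ref{e11}), $\int_{I}\Psi\,d\nu\leqslant C_{2}$. Put $A=2+2C_{2}$,
and let $D=D_{0}(A,\varepsilon)\kappa^{-2}$ be the number given by
Lemma 5. Using (\ref{e11}) once more, we get
\[
\int_{I}P\Bigl(\frac{D}{L}+it\Bigr)\,d\nu(t)\,\leqslant\,
C_{1}+\frac{4K^{2}}{\pi}\int_{-\infty}^{+\infty}\frac{\ln(2+D|u|)}{1+u^{2}}\,du
\,\leqslant\,B,
\]
where $B=C_{3}+4K^{2}\ln D$. The numbers $A,D,B$ do not depend on $\ell$,
and we now fix
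\[
\ell\,=\,4B+9.
\]
The $\nu$-mean of $\Psi(t)/C_{2}+P(D/L+it)/B$ is at most $2$. Hence there
is a point $t_{0}\in I$ such that
\begin{equation}\label{e12}
\Psi(t_{0})\,\leqslant\,2C_{2},\qquad P\Bigl(\frac{D}{L}+it_{0}\Bigr)\,\leqslant\,2B.
\end{equation}

For $X\geqslant 1$ and $S\geqslant 0$ we have
$\sqrt{X}(1+S)^{3/2}\leqslant(X+S)^{2}\leqslant 2(X^{2}+S^{2})$. Taking
$X=Lx$ and $S=L|u-t_{0}|$, we obtain
\begin{equation}\label{e13}
P(x+it_{0})\,\leqslant\,\frac{2}{\pi}\sqrt{Lx}\;\Psi(t_{0})\,\leqslant\,2C_{2}\sqrt{Lx}
\qquad(x\geqslant 1/L).
\end{equation}

\vspace{0.2cm}

\emph{A harmonic majorant.} Let $\Omega$ be the rectangle $0<x<b$,
$|y|<H$. In its closure we have $|M(z)|\leqslant H$. Property 2) and the
inequality $\ln Q\leqslant e^{H/\theta}$ therefore imply that
\[
v(z)+\ell\,\leqslant\,K\ln Q+K\ln(Q+H+1)+\ln H+\ell\,\leqslant\,He^{H/\theta}.
\]
To deal with the horizontal sides of $\Omega$, we use the function
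\[
\mathcal{K}(z)\,=\,He^{H/\theta}\,
\frac{\cos\bigl(\gamma(x-b/2)\bigr)}{\cos(\gamma b/2)}\cdot
\frac{\cosh(\gamma y)}{\cosh(\gamma H)}.
\]
(Subtracting it from $v$ amounts to inserting a kernel of the type
$\exp(-a\cosh w)$; for the use of such kernels on short segments, see
\cite{Ba}, \cite{Ram95}, \cite{Ko}.) Since $\gamma b<\pi$, the function
$\mathcal{K}$ is positive and harmonic in $\Omega$. On the horizontal
sides it is not less than $He^{H/\theta}$. For $|y|\leqslant\delta H$, we
have $\mathcal{K}(z)\ll H\exp\bigl(H/\theta-\gamma(1-\delta)H\bigr)$, and
hence $\mathcal{K}(z)\leqslant 1$.

Put $h=1+P+\mathcal{K}$. We claim that
\begin{equation}\label{e14}
v(z)\,\leqslant\,h(z)-\ell\Bigl(1-\frac{x}{b}\Bigr)\qquad(z\in\Omega).
\end{equation}
The right-hand side is harmonic, so it is enough to check the inequality
in the limit at each boundary point. On the horizontal sides, including
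the corners, we have $v+\ell\leqslant\mathcal{K}$. On the right side, we
use (\ref{e8}). Finally, if $z$ tends to a point $it$ with $|t|<H$, then
$P(z)$ tends to $\psi(t)\geqslant v(it)+\ell$. Thus (\ref{e14}) follows
from the maximum principle.

\vspace{0.2cm}

\emph{Completion of the proof.} By (\ref{e13}), for $1/L\leqslant x<b$ we
have
\[
h(x+it_{0})\,\leqslant\,2+2C_{2}\sqrt{Lx}\,\leqslant\,A\sqrt{Lx}.
\]
Together with (\ref{e9}) and (\ref{e14}), this shows that the functions
$v(z+it_{0})$ and $h(z+it_{0})$ satisfy the conditions of Lemma 5. (The
term $\ln|M|$ enters $v$ with the coefficient $1\geqslant\kappa$.)
Consequently,
\[
v\Bigl(\frac{D}{L}+it_{0}\Bigr)\,\geqslant\,-2.
\]
On the other hand, $D/L\leqslant b/2$ for large $H$, so (\ref{e12}) and
(\ref{e14}) give
\[
v\Bigl(\frac{D}{L}+it_{0}\Bigr)\,\leqslant\,2+2B-\frac{\ell}{2}\,=\,-2.5.
\]
This contradiction shows that (\ref{e10}) is false. By Lemma 3 and
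(\ref{e7}),
\[
J\,>\,e^{-2\ell}Z\,=\,e^{-18-8C_{3}}D_{0}^{-32K^{2}}\kappa^{64K^{2}}Z
\,\gg\,\kappa^{64K^{2}}H\,\mathfrak{M},
\]
where the implied constant depends only on $\theta,K_{0},m$. This proves
Theorem 1.

\vspace{0.5cm}

\textbf{\S 4. Moments of the Riemann zeta-function}

\vspace{0.5cm}

For $\sigma>0$ we have
\[
\zeta(s)\Bigl(1-\frac{1}{s}\Bigr)\,=\,1-(s-1)\int_{1}^{+\infty}\frac{\{u\}}{u^{s+1}}\,du.
\]
In the strip $0.5\leqslant\sigma\leqslant 1.5$, the modulus of the
right-hand side is at most $2(|t|+1)$. Hence
$\zeta\in\mathcal{E}(1,Q)$ for every $Q\geqslant 3$, with
$\lambda_{\zeta}(n)=1$.

\vspace{0.2cm}

\textsc{Theorem 2.} \emph{Let $\theta>1/(2\pi)$ and $K_{0}\geqslant 1$.
There is a constant $c=c(\theta,K_{0})>0$ such that}
\[
\frac{1}{2H}\int_{T-H}^{T+H}\bigl|\zeta(0.5+it)\bigr|^{2k}\,dt\,\geqslant\,c\,(\ln H)^{k^{2}}
\]
\emph{for every real $k$ with $0<k\leqslant K_{0}$, every
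$T\geqslant T_{0}(\theta,K_{0},k)$ and every $H\geqslant\theta\ln\ln T$.}

\vspace{0.2cm}

\textsc{Proof.} Apply Theorem 1 with $m=d=1$, $F_{1}=\zeta$ and
$T_{1}=Q=T$. The condition $H\geqslant H_{0}$ holds when $T$ is large.
Since $|a(p)|=k$, Mertens' formula gives
$\mathfrak{M}\gg(\ln H)^{k^{2}}$. The factor $\kappa^{64K^{2}}$ equals
$1$ for $k\geqslant 1$, and it equals $k^{64k^{2}}\geqslant e^{-32/e}$
for $k<1$. The assertion follows.

\vspace{0.5cm}

\textsc{Theorem 3.} \emph{Let $\theta>1/(2\pi)$, and let
$k_{1},\ldots,k_{m}$ be positive real numbers. There are constants $c>0$
and $H_{0}$, depending only on $\theta,k_{1},\ldots,k_{m}$, such that}
\begin{multline*}
\int_{-H}^{H}\prod_{j=1}^{m}\bigl|\zeta\bigl(0.5+i(T_{j}+t)\bigr)\bigr|^{2k_{j}}\,dt\,\geqslant\\
\geqslant\,cH(\ln H)^{k_{1}^{2}+\ldots+k_{m}^{2}}
\prod_{j<l}\biggl|\zeta\biggl(1+\frac{1}{\ln H}+i(T_{j}-T_{l})\biggr)\biggr|^{2k_{j}k_{l}}
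\end{multline*}
\emph{for all $H\geqslant H_{0}$ and all real $T_{j}$ with
$|T_{j}|\leqslant\exp\bigl(e^{H/\theta}\bigr)$.}

\vspace{0.2cm}

\textsc{Proof.} Take $F_{j}=\zeta$ and $Q=\exp\bigl(e^{H/\theta}\bigr)$
in Theorem 1. Then
\[
|a(p)|^{2}\,=\,\sum_{j}k_{j}^{2}\,+\,2\sum_{j<l}k_{j}k_{l}\cos\bigl((T_{j}-T_{l})\ln p\bigr).
\]
It remains to divide by $p$ and sum over $p\leqslant H$, using Mertens'
formula and (\ref{e5}) with $\ln H$ in place of $L$.

\vspace{0.5cm}

\textsc{Corollary.} \emph{For any positive $k_{1},\ldots,k_{m}$ and all
sufficiently large $T$, the lower bound in} (\ref{e2}) \emph{holds
unconditionally and uniformly for $|\alpha_{j}|\leqslant\exp(e^{T})$.}

\vspace{0.2cm}

\textsc{Proof.} Apply Theorem 3 with $\theta=1/4$, $H=T/2$ and
$T_{j}=3T/2+\alpha_{j}$. By (\ref{e5}), replacing $\ln H$ by $\ln T$
changes the right-hand side by a bounded factor.

\vspace{0.5cm}

\textsc{Remark 1.} For $H=T/2$, the order of the bound in Theorem 2 is
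exact when $k\leqslant 2$ \cite{HRS}. Under the Riemann hypothesis it is
exact for all $k$ \cite{Ha}, and so is the bound of the Corollary for
$|\alpha_{j}|\leqslant T/2$ \cite{Cu1}. We do not claim that these bounds
are attained on very short segments, or that the constant $1/(2\pi)$ is
the best possible for $\zeta(s)$.

\vspace{0.2cm}

\textsc{Remark 2.} By the convexity bound, the Dedekind zeta-function of
a field of degree at most $d$ belongs to $\mathcal{E}(d,Q)$ for all large
$Q$. Let $\mathbb{K}_{1},\ldots,\mathbb{K}_{m}$ be fixed number fields,
and let $r_{j}(p)$ be the number of prime ideals of norm $p$ in
$\mathbb{K}_{j}$. With the same choice of parameters as in the Corollary,
Theorem 1 gives
\[
\int_{T}^{2T}\prod_{j=1}^{m}\bigl|\zeta_{\mathbb{K}_{j}}\bigl(0.5+i(t+\alpha_{j})\bigr)\bigr|^{2k_{j}}\,dt
\,\gg\,T\exp\biggl(\,\sum_{p\leqslant T}\frac{1}{p}\,
\biggl|\sum_{j=1}^{m}k_{j}r_{j}(p)p^{-i\alpha_{j}}\biggr|^{2}\biggr)
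\]
for large $T$ and $|\alpha_{j}|\leqslant\exp(e^{T})$. This is an
unconditional lower bound for the moments considered in \cite{DKM}.

\renewcommand{\refname}{\normalsize Bibliography}

\end{document}
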